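\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{url,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\lgf}{\textbf{LGF}}
\newcommand{\plan}{\textbf{Plan}}
\newcommand{\serve}{\textbf{Serve}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\centerline{\textbf{Algorithm}: #1} #2\end{minipage}}\end{center}}

\begin{document}
\title{Online Broadcast Scheduling with General Cost Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A server holds $n$ unit-sized pages, requests for them arrive
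  online, and one broadcast of a page satisfies everyone who is
  waiting for it. Each request pays a non-decreasing function of its
  flow time, and the total payment is to be minimized. For independent
  jobs that share a cost function up to weights, speed $2+\eps$ is
  known to give a constant competitive ratio whatever the function is
  \cite{IMP14}. For broadcast, the known framework assumes that costs
  grow no faster than a polynomial of degree $k$, and it uses speed
  $O(k)$ \cite{CIM09}.

  We determine, up to constant factors, the speed that broadcast
  scheduling requires with and without this assumption. For arbitrary
  costs the answer is $\Theta(\log n)$. There is an $O(\log n)$-speed
  $1$-competitive algorithm, while with speed $o(\log n)$ every
  randomized algorithm has ratio $2^{\Omega(\sqrt n)}$, even if all
  requests have the same cost function $2^x$. For costs of degree $k$
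  the answer is $\Theta(\log k)$. We give an
  $O(\frac1\eps\log\frac{2k}{\eps})$-speed $(1+\eps)$-competitive
  algorithm for any number of pages, and show that speed $o(\log k)$
  forces a ratio of $2^{\Omega(\sqrt k)}$. Both algorithms are
  deterministic and allow every request to have its own cost function.
\end{abstract}

\setcounter{page}{0}
\thispagestyle{empty}
\clearpage

\section{Introduction}
The clients of a server differ in how much a delay hurts them, and
scheduling theory has a long list of objectives that express this.
Many of them have the same form: each request is charged a function of
the time it waited, and the charges are added up. In this paper we
study this general objective in {\em pull-based broadcast scheduling},
where one transmission can serve many requests.

The server has $n$ pages of unit size, and time is slotted. At each
integer time a server of {\em speed} $s$ broadcasts up to $s$ pages,
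after which new requests arrive. Request $j$ has an arrival time
$a_j\ge0$, a page $p_j$, and a non-decreasing {\em cost function}
$g_j:\{1,2,\ldots\}\to\mathbb{R}_{\ge0}$. The scheduler learns all of
these at time $a_j$. The finish time $f_j$ is the first time after
$a_j$ at which $p_j$ is broadcast, and $F_j=f_j-a_j$ is the {\em flow
time}. The goal is to minimize $\sum_j g_j(F_j)$.

Already for $g_j(x)=x$, deterministic algorithms of speed $1$ have
competitive ratio $\Omega(n)$ \cite{KPV01}, so the problem is studied
with resource augmentation \cite{KP00}. We call an algorithm $s$-speed
$r$-competitive if, with speed $s$ and on every finite input, it pays
at most $r$ times the cost of the best offline schedule of speed $1$.
For a randomized algorithm we take the expected cost on an input that
is fixed in advance.

For $k\ge1$, we say that a cost function $g$ has {\em degree} $k$ if
\[
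g(y)\le (y/x)^k\,g(x)\qquad\mbox{for all } 1\le x\le y .
\]
This is the growth condition used by Chekuri, Im and Moseley
\cite{CIM09}. It holds for polynomials of degree $k$ with non-negative
coefficients. It also holds for $\max\{1,x/S\}^k$, the $k$'th power of
the delay factor of a request with slack $S$. A function of degree $k$
need not be convex or concave.

\medskip
\noindent {\bf Motivation:} When jobs are independent, the shape of
the cost function has little effect on the speed that is needed. Im,
Moseley and Pruhs \cite{IMP14} proved that highest-density-first is
$(2+\eps)$-speed $O(1)$-competitive for $\sum_j w_j g(F_j)$, for all
non-decreasing $g$ at once. In the broadcast model, constant speed has
been shown to suffice for one objective after another, but no theorem
of that generality has been found. The closest result is the
longest-first algorithm of \cite{CIM09}, whose speed is linear in the
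degree. This leaves two questions. Does some constant speed suffice
for every cost function in broadcast scheduling? If not, how must the
speed grow with the degree?

\medskip
\noindent {\bf Results:} We answer both questions. Logarithms are to
base $2$. The following lower bounds hold for randomized algorithms,
and for unweighted requests that share one cost function known in
advance.
\begin{itemize}
\item For $g(x)=2^x$, every algorithm of speed at most
  $\frac1{64}\log n$ has ratio $2^{\Omega(\sqrt n)}$.
\item There is a cost function of degree $k$ for which every algorithm
  of speed at most $\frac1{64}\lfloor\log k\rfloor$ has ratio
  $2^{\Omega(\sqrt k)}$.
\end{itemize}
Thus the theorem of \cite{IMP14} has no counterpart for broadcast. We
match both speed bounds up to constant factors. The algorithms are
deterministic, and each request may bring its own cost function.
\begin{itemize}
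\item For arbitrary cost functions there is a
  $(5\lceil\log n\rceil+1)$-speed $1$-competitive algorithm. If the
  costs have the form $w_jg(F_j)$, it does not need to know $g$.
\item For cost functions of degree $k$ and any $\eps\in(0,1]$, there
  is an $O(\frac1\eps\log\frac{2k}{\eps})$-speed
  $(1+\eps)$-competitive algorithm.
\end{itemize}

The last of these is the main result. It reduces the speed in
\cite{CIM09} exponentially, and its ratio does not depend on $k$. The
algorithm for arbitrary costs simply reserves constant speed for each
time scale, so the difficulty is to share $O(\log k)$ speed among an
unbounded number of scales. We do this by putting a price on time
slots and serving a group of requests only when its cost is about to
exceed the price. Congestion doubles the price. A cost of degree $k$
doubles only $O(k)$ times while the age of a request triples, so a
price that rises quickly shuts out all the long scales. The short
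scales see an almost constant price, which limits their total load.
Only $O(\log k)$ scales lie in between.

\medskip
\noindent {\bf Related Work:} For total flow time, Edmonds and Pruhs
gave the first $O(1)$-speed $O(1)$-competitive broadcast algorithm
\cite{EP03} and later analyzed longest-wait-first \cite{EP05}. Speed
$1+\eps$ was achieved by Im and Moseley \cite{IM12}, and with a better
ratio by Bansal, Krishnaswamy and Nagarajan \cite{BKN14}. For maximum
delay factor, Chekuri and Moseley \cite{CM09} gave a $(2+\eps)$-speed
algorithm, and the speed was lowered to $1+\eps$ in \cite{CIM12}.

The framework of \cite{CIM09} yields an $O(k)$-speed
$O(k)$-competitive algorithm for the $L_k$ norms of flow time and of
delay factor. For the sum of $k$'th powers, which is the quantity we
measure, this is a ratio of $O(k)^k$. For the $L_k$ norm of flow time
the speed was reduced to $k+\eps$ in \cite{GIKMP10} and to $1+\eps$ in
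\cite{EIM11}, with ratios that depend on $k$. The result of
\cite{EIM11} is incomparable with ours, since it uses less speed but
concerns the single function $x^k$. The offline problem with
independent jobs and arbitrary job-specific costs was studied by
Bansal and Pruhs \cite{BP14}.

For independent jobs with individual deadlines and values, no constant
speed gives a $1$-competitive algorithm for the value completed
\cite{CENSSTV03,J09}. Our lower bound uses an idea from that line of
work, namely jobs at many time scales whose values increase steeply
with their deadlines. With a common cost function the adversary cannot
discard the old jobs, and for independent jobs \cite{IMP14} rules out
such a construction. We show that in the broadcast model the adversary
can merge the old requests cheaply enough.

\medskip
\noindent
Section~\ref{sec:arbitrary} treats arbitrary cost functions, and
Section~\ref{sec:degree} treats those of degree $k$.

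\medskip
\noindent {\bf Notation:} We write $\opt$ for a fixed optimal schedule
of speed $1$ and also for its cost. Its finish times and flow times
are $f^*_j$ and $F^*_j$. An {\em interval} is a finite non-empty set
of consecutive integers, and $(u,v]$ is the set of integers $t$ with
$u<t\le v$. A {\em block} is an interval $(u2^i,(u+1)2^i]$ with
integers $u$ and $i\ge0$. The last element of a block $B$ is $t_B$,
and the {\em parent} of $B$ is the block of size $2|B|$ that contains
it. We write $\avg_I\phi$ for the average of a function $\phi$ over an
interval $I$.

A {\em task} consists of a page and an interval, and it calls for one
broadcast of its own during that interval. We use three standard facts.

\begin{fact}[\cite{H74}]
\label{fact:edf}
Suppose that every interval $I$ contains the intervals of at most
$s|I|$ tasks, and that each task is known before its interval begins.
Then earliest-deadline-first with speed $s$ performs all the tasks.
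\end{fact}

\begin{fact}
\label{fact:cover}
Every finite family of intervals has a pairwise disjoint subfamily
that covers at least half of its union.
\end{fact}

\begin{fact}[Maximal inequality \cite{HL30}]
\label{fact:max}
For $\phi:\mathbb{Z}\to\mathbb{R}_{\ge0}$ let
$M\phi(t)=\sup_{I\ni t}\avg_I\phi$. There is an absolute constant
$c_0\ge1$ such that $\sum_t (M\phi(t))^2\le c_0\sum_t\phi(t)^2$.
\end{fact}

\section{Arbitrary Cost Functions}
\label{sec:arbitrary}
We begin with the lower bound. It needs only that the cost function is
exponential on an initial segment. The proof is in the appendix.

\begin{theorem}
\label{thm:lower}
Let $T$ be a power of two, let $R\ge2$ be an integer, and let $g$ be a
cost function with $g(x)=R^x$ for $1\le x\le T$. Suppose that
$n\ge T/8$ and that every request has cost function $g$. Then every
randomized online algorithm of speed $s\le\frac1{64}\log T$ has
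competitive ratio at least $R^{\sqrt T/2}/(4sT)$.
\end{theorem}

Take $T$ to be the least power of two that is at least $n$. Setting
$R=2$, and then letting $R$ grow, gives the following.

\begin{corollary}
An online algorithm of speed at most $\frac1{64}\log n$ has ratio
$2^{\Omega(\sqrt n)}$ for $g(x)=2^x$. At this speed no ratio that
depends only on $n$ can be achieved for all $g$.
\end{corollary}

A constant factor more speed is enough to match the optimum exactly.
For a page $p$ and a block $B$ of size $b$, define the {\em gain}
\[
\gamma(p,B)=\sum_{j:\;p_j=p,\;a_j\in B}\bigl(g_j(4b-1)-g_j(2b-1)\bigr).
\]
The algorithm largest-gain-first (\lgf) treats each block size
separately.

\algbox{\lgf}{
\begin{itemize}
\item Use one unit of speed to broadcast the $n$ pages cyclically.
\item For each block $B$ of size $b<n$, at time $t_B$ select the
  $\min\{5b,n\}$ pages of largest gain $\gamma(p,B)$. Broadcast them
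  during $(t_B,t_B+b]$, at most five per slot.
\end{itemize}}

\begin{theorem}
\label{thm:arbitrary}
\lgf\ is $(5\lceil\log n\rceil+1)$-speed $1$-competitive for arbitrary
cost functions.
\end{theorem}
\begin{proof}
There are $\lceil\log n\rceil$ block sizes below $n$, which gives the
speed. In any schedule,
\[
g_j(F_j)=g_j(1)+\sum_{b=1,2,4,\ldots}
\Bigl(g_j(\min\{F_j,4b-1\})-g_j(\min\{F_j,2b-1\})\Bigr).
\]
Assign the term with index $b$ to the block of size $b$ that contains
$a_j$. We show that each block $B$ is assigned no more under \lgf\
than under $\opt$.

If $b\ge n$, then the cyclic broadcasts give $F_j\le n\le 2b-1$, and
\lgf\ assigns nothing to $B$. Let $b<n$. A request that arrives in $B$
for a selected page has flow time at most $2b-1$ under \lgf. So \lgf\
assigns to $B$ at most the total gain of the pages that are not
selected. On the other hand, $\opt$ broadcasts at most $5b$ pages
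during $(t_B-b,t_B+4b]$, and for every other page $p$ it assigns all
of $\gamma(p,B)$ to $B$. The claim follows because the selected pages
have the largest gains.
\end{proof}

\begin{remark}
If $g_j=w_jg$, then $\gamma(p,B)$ is proportional to the total weight
of the requests for $p$ that arrive in $B$. Selecting pages by this
weight gives one schedule that is $1$-competitive for all $g$
simultaneously.
\end{remark}

\section{Cost Functions of Bounded Degree}
\label{sec:degree}
We now assume that all cost functions have degree $k$, and we look for
a speed that does not depend on $n$. The function $2^{\min\{x,k\}}$
has degree $k$, because $k\ln(y/x)\ge k(y-x)/y\ge y-x$ for
$x\le y\le k$. Theorem~\ref{thm:lower} with $R=2$ and
$T=2^{\lfloor\log k\rfloor}$ therefore gives a lower bound.

\begin{corollary}
\label{cor:degree}
For the cost function $2^{\min\{x,k\}}$ and $n\ge k$, every randomized
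online algorithm of speed at most $\frac1{64}\lfloor\log k\rfloor$ has
ratio $2^{\Omega(\sqrt k)}$.
\end{corollary}

The matching algorithm has two parts. The first part, \plan, reads the
requests and announces {\em windows}. A window consists of a page and
an interval $(r,D]$, and $D$ is its {\em deadline}. A schedule {\em
hits} the window if it broadcasts the page during the interval. Unlike
tasks, several windows can be hit by the same broadcast. We call a set
of windows {\em independent} if any two of them with the same page are
disjoint.

In Section~\ref{sec:plan} we describe \plan\ and show that every
schedule that hits its windows is nearly optimal. In
Section~\ref{sec:load} we show that no interval contains a large
independent set of windows. The second part, \serve, uses this
property to hit all the windows online. It is given in
Section~\ref{sec:serve}.

\subsection{From Costs to Windows}
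\label{sec:plan}
Fix $\eps\in(0,1]$ and set
\[
q=\lceil 8/\eps\rceil,\qquad
C=\bigl\lceil 288\,c_0\,\eps^{-1}\log(16k/\eps)\bigr\rceil .
\]
For a block $B$ with parent $B'$, let $\ell_B=t_B+|B|$ and
$h_B=\ell_{B'}$. Thus $h_B$ is either $t_B+2|B|$ or $t_B+3|B|$. As $B$
ranges over the blocks that contain a time $a$, the intervals
$(\ell_B,h_B]$ partition the times after $a+1$. Block $B$ is
responsible for the requests that arrive in $B$ and finish in
$(\ell_B,h_B]$.

\plan\ {\em examines} block $B$ at time $t_B+|B|/2$. This time is an
odd multiple of $|B|/2$, so no two blocks are examined together. When
the time is an integer, the examination follows the broadcasts of that
slot. Every block is examined after all its proper sub-blocks.

A {\em group} is a pair $x=(p,B)$ of a page and a block. Some groups
will be {\em accepted}. The {\em members} of $x$ are the requests $j$
for $p$ such that $a_j\in B$ and $a_j>t_X$ for every accepted group
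$(p,X)$ with $X\subsetneq B$. Two consequences of this definition will
be used repeatedly. No request is a member of two accepted groups.
Also, if $a_x$ denotes the earliest arrival time of a member of $x$,
then the intervals $(a_x,t_B]$ of the accepted groups of one page are
pairwise disjoint. For $f>t_B$ let
\[
G_x(f)=\sum_{j\text{ member of }x}g_j(f-a_j),
\]
and call $v_x=G_x(h_B)$ the {\em value} of $x$. The algorithm keeps a
price $\beta(t)$ for every integer $t$, past or future. Prices start
at zero and never decrease, and only finitely many are positive.

\algbox{\plan, on examining block $B$}{
\begin{enumerate}
\item Set the {\em threshold}
  $\theta_B=\bigl(\max_{I\supseteq B}\avg_I\sqrt\beta\bigr)^2$, where
  $I$ ranges over intervals.
\item A group $x=(p,B)$ is {\em light} if $v_x\le\theta_B$. Among the
  groups of $B$ that are not light, accept the $q|B|$ of largest
  value, or all of them if there are fewer. The remaining ones {\em
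  overflow}.
\item For each accepted group $x=(p,B)$, let $D_x$ be the least
  integer $D\ge\ell_B$ with $G_x(D+1)>\theta_B$. Announce the window
  $(t_B,D_x]$ for page $p$.
\item Let $V_B$ be the largest value of a group of $B$ that overflows,
  or $0$ if there is none. Raise $\beta$ to at least $V_B/C$ on $B$.
\item For each interval $I$ and each $V$ such that $I$ contains an
  independent set of $C|I|$ announced windows whose thresholds are all
  at least $V$, raise $\beta$ to at least $2V$ on $I$.
\end{enumerate}}

The threshold of a group $x=(p,B)$, and of its window, is
$\theta_x=\theta_B$. An accepted group has $\ell_B\le D_x<h_B$, so its
window has size at least $|B|$ and less than $3|B|$.

We first show that the prices are paid for by $\opt$. Let
$E_B=(t_B-|B|,h_B]$. This interval has at most $4|B|$ slots.

\begin{lemma}
\label{lem:overflow}
$\sum_B 4|B|V_B\le\eps\,\opt$.
\end{lemma}
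\begin{proof}
If $V_B>0$, then $B$ has $q|B|$ accepted groups, each of value at
least $V_B$. For at least $(q-4)|B|\ge4|B|/\eps$ of them, $\opt$ does
not broadcast the page during $E_B$. It then pays at least $V_B$ for
the members of each such group. Sum over $B$, using that accepted
groups have no members in common.
\end{proof}

\begin{lemma}
\label{lem:price}
The final prices satisfy $\sum_t\beta(t)\le 9\,\opt/C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:overflow}, the prices demanded by step 4 sum to at
most $\opt/C$. Let $\beta'(t)$ be the largest price that step 5
demands at $t$, or $0$ if it demands none. It remains to show that
$\sum_t\beta'(t)\le8\,\opt/C$.

Call an accepted group $x=(p,B)$ {\em missed} if $\opt$ does not
broadcast $p$ during $(a_x,D_x]$. In that case $\opt$ pays at least
$G_x(D_x+1)>\theta_x$ for the members of $x$. Let $m(V)$ be the number
of missed groups with threshold above $V$. Then
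$\int_0^\infty m(V)\,dV\le\opt$.

Consider $C|I|$ accepted groups whose windows are independent and lie
in an interval $I$. For each of them $|B|\le|I|$, so $(a_x,D_x]$ lies
within $I$ and the $|I|$ slots before it. For one page, the parts
$(a_x,t_B]$ are pairwise disjoint, and so are the parts $(t_B,D_x]$.
Hence one broadcast of $\opt$ keeps at most two of these groups from
being missed. At least $(C-4)|I|\ge C|I|/2$ of them are therefore
missed.

The set $\{t:\beta'(t)>2V\}$ is a union of intervals $I$ of this kind
in which all $C|I|$ thresholds are above $V$. By
Fact~\ref{fact:cover} its size is at most $4m(V)/C$. Thus
\[
\sum_t\beta'(t)=2\int_0^\infty|\{t:\beta'(t)>2V\}|\,dV\le 8\,\opt/C.
\qedhere
\]
\end{proof}

We now bound the cost. As in the analyses of longest-wait-first
\cite{EP05,CIM09}, a request is charged either to its own cost in
$\opt$ or to the broadcast with which $\opt$ serves it.

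\begin{lemma}
\label{lem:cost}
A schedule that serves all requests and hits all windows announced by
\plan\ has cost at most $(1+4\eps)\opt$.
\end{lemma}
\begin{proof}
Call request $j$ {\em late} if $F_j>(1+\eps/k)F^*_j$. By the degree
bound, the requests that are not late cost at most
$e^\eps\opt\le(1+2\eps)\opt$ in total.

A late request $j$ has $F_j\ge2$, so there is a unique block
$B\ni a_j$ with $f_j\in(\ell_B,h_B]$. Charge $j$ to the group
$x=(p_j,B)$. We have $|B|<F_j<4|B|$ and $f^*_j\in E_B$. Moreover, $j$
is a member of $x$. Otherwise $a_j\le t_X$ for some accepted group
$(p_j,X)$ with $X\subsetneq B$, and the broadcast that hits its window
would serve $j$ before time $h_X\le\ell_B$.

Suppose that $x$ overflows. The requests charged to it cost at most
$v_x\le V_B$. At most $4|B|$ groups of $B$ receive any charge, because
$\opt$ broadcasts each of their pages during $E_B$. By
Lemma~\ref{lem:overflow}, all charges to overflowing groups sum to at
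most $\eps\,\opt$.

Otherwise the requests charged to $x$ cost at most $\theta_B$ in
total. This is clear if $x$ is light. If $x$ is accepted, they all
finish in $(\ell_B,D_x]$. So $D_x>\ell_B$, and $G_x(D_x)\le\theta_B$
by the minimality of $D_x$.

Now fix a slot $o$ and consider the late requests with $f^*_j=o$. They
ask for the same page and are all waiting after time $o$, so they have
the same finish time $f$. With $y=f-o$ we have $F_j=F^*_j+y$ and
$F^*_j<ky/\eps$. Hence $y<F_j<2ky/\eps$, and the blocks to which they
are charged satisfy $y/4<|B|<2ky/\eps$. There are at most
$\log(16k/\eps)$ such sizes, and at most two blocks of each size have
$f\in(\ell_B,h_B]$. Each of these blocks has $o\in E_B$. So any
interval $I\supseteq B$ extends to an interval of size at most $4|I|$
that contains $o$, and $\theta_B\le16(M\sqrt\beta(o))^2$ for the final
prices $\beta$. By Fact~\ref{fact:max} and Lemma~\ref{lem:price}, the
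charges to light and accepted groups sum to at most
\[
32\log(16k/\eps)\sum_o\bigl(M\sqrt\beta(o)\bigr)^2
\le 32\log(16k/\eps)\cdot\frac{9c_0\,\opt}{C}\le\eps\,\opt.\qedhere
\]
\end{proof}

\subsection{Bounding the Load}
\label{sec:load}
Step 2 of \plan\ limits the load of each block size to $q$ per slot.
Here we show that an independent set of windows has load $O(C)$ over
all sizes together.

For an accepted group $x$, write $B_x$ for its block. If $B=B_x$ has
size at least $4$, define
\[
Q_x=(t_B+|B|/4,\;t_B+|B|/2],\qquad H_x=(t_B-|B|,\;t_B+|B|/2].
\]
The interval $Q_x$ is a block of size $|B|/4$ inside the window of
$x$. Both halves of $B$ are examined before $Q_x$ begins, and $B$ is
examined at its last time. Also $|H_x|=6|Q_x|$.

We say that an accepted group $y$ with $|B_y|\ge4$ is {\em under} $x$
if $Q_y\subseteq Q_x$. In particular $x$ is under itself. If $y$ is
under $x$, then $B_y$ is examined during $Q_x$. Furthermore
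$B_y\subseteq H_x$, because
$t_{B_y}-|B_y|\ge t_B+|B|/4-5|B_y|/4\ge t_B-|B|$.

The next two lemmas confine the thresholds under $x$ to a range of
ratio $2^{O(k)}C$, outside of a small exceptional set.

\begin{lemma}
\label{lem:low}
If $y$ is under $x$, then $\theta_y>\theta_x/(18\cdot3^kC)$. In
particular $\theta_x>0$.
\end{lemma}
\begin{proof}
Let $x=(p,B)$. A member $j$ of $x$ arrives in one of the two halves
$Z$ of $B$. By the definition of membership, $j$ is a member of
$(p,Z)$, and $(p,Z)$ is not accepted. We have $h_Z=\ell_B$,
$\ell_B-a_j\ge|B|$ and $h_B\le\ell_B+2|B|$. Hence
$h_B-a_j\le3(h_Z-a_j)$, and the degree bound gives
$g_j(h_B-a_j)\le3^kg_j(h_Z-a_j)$. So for one of the halves $Z$, the
group $z=(p,Z)$ is not accepted and has $v_z\ge v_x/(2\cdot3^k)$.

After $Z$ is examined, there is an interval $I\supseteq Z$ with
$\avg_I\sqrt\beta\ge\sqrt{v_z/C}$. If $z$ is light, take the interval
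that defines $\theta_Z$. If $z$ overflows, take $I=Z$ and use step 4.
The set $I\cup H_x$ is an interval that contains $B_y$, and its size
is at most $|I|+2|Z|\le3|I|$. Since $B_y$ is examined after $Z$,
\[
\theta_y\ge\frac{v_z}{9C}\ge\frac{v_x}{18\cdot3^kC}
>\frac{\theta_x}{18\cdot3^kC}.\qedhere
\]
\end{proof}

Call a group $y$ under $x$ {\em high} if $\theta_y>144^2\,\theta_x$.

\begin{lemma}
\label{lem:high}
The union of the intervals $Q_y$ over the high groups $y$ under $x$
has size at most $|Q_x|/2$.
\end{lemma}
\begin{proof}
Let $\beta$ be the prices from which $\theta_x$ is computed. A high
group $y$ is examined earlier, so there is an interval
$I_y\supseteq B_y$ with $\avg_{I_y}\sqrt\beta>144\sqrt{\theta_x}$. If
$|I_y|\ge|H_x|$, then $I_y\cup H_x$ is an interval containing $B_x$ on
which $\sqrt\beta$ has average above $72\sqrt{\theta_x}$. This
contradicts the definition of $\theta_x$. So every $I_y$ lies in the
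interval $H$ obtained by adding $|H_x|$ slots on each side of $H_x$.

Since $H\supseteq B_x$, the sum of $\sqrt\beta$ over $H$ is at most
$18|Q_x|\sqrt{\theta_x}$. Pairwise disjoint intervals $I_y$ thus have
total size at most $|Q_x|/8$. By Fact~\ref{fact:cover}, the union of
all the $I_y$ has size at most $|Q_x|/4$. Extend each maximal interval
of this union to the right by its own size. The resulting set contains
every $Q_y$.
\end{proof}

By Lemma~\ref{lem:low}, the {\em level} $\lfloor\log\theta_y\rfloor$
takes at most
\[
K=\bigl\lceil\log(144^2\cdot18\cdot3^kC)\bigr\rceil+1=O(k+\log C)
\]
values over the groups under $x$ that are not high. A bound of $O(C)$
on the load of each level would not be enough. The next lemma shows
that the dependence on $K$ is only logarithmic. Let
\[
A=7C+q+4q\log(8K)=O\bigl(\eps^{-1}\log(2k/\eps)\bigr).
\]

\begin{lemma}
\label{lem:middle}
Let $\mathcal{F}$ be a set of groups under $x$, none of them high,
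whose windows are independent. Then $|\mathcal{F}|\le A|Q_x|$.
\end{lemma}
\begin{proof}
Let $b=|Q_x|/K$. First consider the groups $y$ with $|B_y|>b$. As
$|B_y|\le4|Q_x|$, they have at most $\log(8K)$ block sizes. A block
$B_y$ has at most $4q|Q_y|$ accepted groups, and different blocks of
one size have disjoint intervals $Q_y$. So there are at most
$4q\log(8K)\,|Q_x|$ such groups.

List the other groups of $\mathcal{F}$ in the order in which they are
examined. Cut the list just after the last group of the lowest level,
and repeat on the remainder. This splits the list into at most $K$
runs, and the last group of each run has the lowest level in that run.

Consider a run that is examined between times $\tau$ and $\tau'$, and
let its last group $y$ have level $\lambda$. All its blocks and
windows lie in $I=(\tau-2b,\tau'+3b]$. As $b\ge|B_y|\ge4$, we have
$|I|\le\tau'-\tau+6b$. Suppose that $C|I|$ groups of the run were
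examined before $B_y$. Their thresholds are at least $2^\lambda$, so
step 5 would have raised $\beta$ to at least $2^{\lambda+1}$ on
$I\supseteq B_y$. Then $\theta_y\ge2^{\lambda+1}$, a contradiction.
The block $B_y$ itself has at most $qb$ accepted groups, so the run
has at most $C(\tau'-\tau+6b)+qb$ groups.

The differences $\tau'-\tau$ sum to at most $|Q_x|$ over all runs, and
$Kb=|Q_x|$. Together the runs have at most $(7C+q)|Q_x|$ groups.
\end{proof}

We combine the lemmas by a stopping-time induction of the kind used by
John and Nirenberg \cite{JN61}.

\begin{lemma}
\label{lem:load}
Let $\sigma=\lceil2A+2q\rceil$. An independent set of windows of
\plan\ that lies in an interval $I$ has size at most $\sigma|I|$.
\end{lemma}
\begin{proof}
Let $\mathcal{F}$ be the corresponding set of groups. We claim that
for each $x\in\mathcal{F}$ with $|B_x|\ge4$, at most $2A|Q_x|$ groups
of $\mathcal{F}$ are under $x$. We use induction on $|Q_x|$. By
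Lemma~\ref{lem:middle}, at most $A|Q_x|$ of them are not high. Among
the blocks $Q_y$ of the high ones, take those that are maximal under
inclusion. They are disjoint, and by Lemma~\ref{lem:high} their total
size is at most $|Q_x|/2$. The induction hypothesis applies to each of
them, so there are at most $A|Q_x|$ high groups. This proves the
claim.

The maximal blocks $Q_x$ with $x\in\mathcal{F}$ are disjoint subsets
of $I$. Hence at most $2A|I|$ groups of $\mathcal{F}$ have block size
at least $4$. For each of the sizes $1$ and $2$, the intervals
$(t_B,\ell_B]$ of the blocks that occur in $\mathcal{F}$ are disjoint
subsets of $I$. Each of these two sizes thus adds at most $q|I|$
groups.
\end{proof}

\subsection{Hitting the Windows}
\label{sec:serve}
It remains to hit the windows online. Broadcasting once for every
window is too expensive, since a page can have a long chain of nested
windows that one well-timed broadcast would hit. Waiting until the
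deadline also fails, since many long windows can end together. We
therefore serve a page early only when the deadlines near its own are
crowded.

Besides Lemma~\ref{lem:load}, we use only that a window $(r,D]$ is
announced at a time $u$ with
\begin{equation}
\label{eq:announce}
(D-r)/6\;\le\;u-r\;\le\;(D-r)/2 .
\end{equation}
The upper bound leaves time to react, and it implies $r\ge2u-D$. The
lower bound says that a window has waited for a constant fraction of
its length before it can cause a broadcast. Using such a wait to
separate successive broadcasts of a page is a technique of Chekuri and
Moseley \cite{CM09}.

The algorithm \serve\ converts windows into tasks. {\em Step} $t$
takes place between the broadcasts of slots $t$ and $t+1$. Each page
has a set of {\em open} windows. If this set is not empty, the page is
{\em due} at the earliest of their deadlines. Creating a task for a
page closes all its open windows.

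\algbox{\serve, in step $t$}{
\begin{enumerate}
\item Open each window announced at time $t$ or $t+\frac12$, unless it
  contains the interval of a task already created for its page.
\item For each power of two $y$ that divides $t$, {\em inspect} the
  block $Y=(t+y,t+2y]$. If at least $48\sigma y$ pages are due in $Y$,
  create for each of them a task with interval $(t,t+y]$. These tasks
  form a {\em batch}.
\item For each page that is due at $t+1$, create a task with interval
  $\{t+1\}$.
\end{enumerate}}

An open window $(r,D]$ is closed by step $D-1$, and it contains the
interval of the task that closes it. So a schedule that performs all
tasks hits all windows. The {\em trigger} of a task is an open window
of its page with the earliest deadline when the task is created.

\begin{lemma}
\label{lem:pages}
For each interval $I$, at most $404\sigma|I|$ pages have a task whose
interval lies in $I$.
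\end{lemma}
\begin{proof}
Let $I=(w,w+m]$, and let $y$ be the power of two with $2m\le y<4m$. A
task inside $I$ is created in step $w$ or later, and its trigger
$(r,D]$ has $D\in(w,w+2m]$. So $D$ lies in one of at most two blocks
$Y$ of size $y$. If $Y=(t+y,t+2y]$, then $w-8m<t<w$.

Suppose that the trigger was opened in step $t$ or earlier. It stays
open until the task is created, so no other task is created for the
page in between. Every window of the page that is open in step $t$ is
therefore still open when the task is created, and the page was due at
$D$ when $Y$ was inspected. That inspection created no batch, since a
batch would have closed the trigger. Hence there are at most
$2\cdot48\sigma y\le384\sigma m$ pages of this kind.

Otherwise the trigger was announced at a time $u>w-8m$. Then
$r\ge2u-D>w-18m$, and the trigger lies in $(w-18m,w+2m]$. Windows of
distinct pages are independent, so by Lemma~\ref{lem:load} there are
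at most $20\sigma m$ pages of this kind.
\end{proof}

\begin{lemma}
\label{lem:tasks}
Each interval $I$ contains the intervals of at most $1220\sigma|I|$
tasks.
\end{lemma}
\begin{proof}
Let $I=(w,w+m]$. Lemma~\ref{lem:pages}, applied to single slots, shows
that rule 3 creates at most $404\sigma m$ tasks inside $I$.

Call a batch task with interval $(t,t+y]$ {\em wasted} if some window
of its page is announced after step $t$ and has deadline at most
$t+12y$. By (\ref{eq:announce}), such a window lies in
$(t-12y,t+12y]$. By Lemma~\ref{lem:load}, at most $24\sigma y$ tasks
of the batch are wasted, which is at most half of them.

Consider a batch task with interval $(t,t+y]$ that is not wasted. Its
trigger has deadline at most $t+2y$. Let $(r,D]$ be the trigger of any
later task for the same page. It was announced at a time $u$ after
step $t$, so $D>t+12y$. It was opened, so it does not contain
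$(t,t+y]$, and therefore $r>t$. By (\ref{eq:announce}),
$u\ge(5r+D)/6>t+2y$. Thus the later task is created in step $t+2y$ or
later.

Now fix a page. Suppose that its batch tasks inside $I$ that are not
wasted are created in steps $t_1<t_2<\cdots$ and have triggers
$(r_i,D_i]$. We have shown that $r_{i+1}>t_i$ and $t_{i+1}\ge D_i$.
Hence $r_{i+2}>D_i$, and all triggers but the first lie in $(w,w+2m]$.
Over all pages, the triggers with $i\ge2$ split by the parity of $i$
into two independent sets. So there are at most $4\sigma m$ of them.
By Lemma~\ref{lem:pages} there are at most $404\sigma m$ triggers with
$i=1$. Including the wasted tasks, $I$ contains at most $816\sigma m$
batch tasks.
\end{proof}

The complete algorithm runs \plan\ and \serve\ together. It performs
the tasks by earliest-deadline-first with speed $1220\sigma$, which
succeeds by Lemma~\ref{lem:tasks} and Fact~\ref{fact:edf}. One more
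unit of speed broadcasts the pages cyclically, so that every request
is served. Applying Lemma~\ref{lem:cost} and replacing $\eps$ by
$\eps/4$, we arrive at the main theorem.

\begin{theorem}
\label{thm:main}
For every $k\ge1$ and $\eps\in(0,1]$, there is a deterministic
$O(\frac1\eps\log\frac{2k}{\eps})$-speed $(1+\eps)$-competitive
algorithm for broadcast scheduling with unit-sized pages when each
request has its own cost function of degree $k$.
\end{theorem}

For fixed $\eps$, Corollary~\ref{cor:degree} shows that the speed is
optimal up to a constant factor. Taking $k$'th roots, the same
algorithm is $(1+\eps/k)$-competitive for the $L_k$ norms of weighted
flow time and of delay factor.

\section{Concluding Remarks}
The speed needed for a constant competitive ratio in broadcast
scheduling is $\Theta(\log n)$ for arbitrary cost functions and
$\Theta(\log k)$ for cost functions of degree $k$. We have not tried
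to optimize the constants, and the leading constants remain open. Our
lower bound concerns the class of all functions of degree $k$, and it
says nothing about a particular function such as $x^k$. Can the speed
required by a given cost function be read off from its shape? Our
algorithms are for unit-sized pages, and it would be interesting to
know whether Theorem~\ref{thm:main} holds for pages of varying sizes.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Let $N=32s$, and let $\Delta_i=T/2^{N-i}$ for $i=1,\ldots,N$. The
assumption $1\le s\le\frac1{64}\log T$ gives
$\Delta_1\ge2\sqrt T\ge16$. Class $i$ consists of $\Delta_i/16$ pages,
and the classes are disjoint. This uses fewer than $T/8$ pages.
Consider the following sequence.

\begin{quotation}
\noindent At each time $r=0,\Delta_i,2\Delta_i,\ldots,T-\Delta_i$,
each page of class $i$ receives a {\em bundle} of
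$R^{(r-\Delta_i+T)/2}$ requests. The {\em target} of this bundle is
$d=r+\Delta_i$.
\end{quotation}

The exponent is a non-negative integer. A bundle with target $d$ that
finishes at a time $f\le T$ costs
\begin{equation}
\label{eq:bundle}
R^{(r-\Delta_i+T)/2}\cdot R^{f-r}=R^{\,f-d/2+T/2}.
\end{equation}

There are $NT/16=2sT$ bundles. The intervals $(r,d]$ of the bundles of
one page are disjoint, and the algorithm makes at most $sT$ broadcasts
during $(0,T]$. So it finishes at most half of the bundles by their
targets. Hence some bundle, with target $t$ say, is unfinished at time
$t$ with probability at least $1/2$.

The input consists of the bundles that arrive before time $t$. Up to
and including slot $t$, the algorithm behaves on this input as it does
on the full sequence. By (\ref{eq:bundle}) and the monotonicity of
$g$, its expected cost is at least $\frac12R^{(t+T)/2}$.

We now build a schedule of speed $1$ for this input. Fix a class,
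write $\Delta$ for its period, and let $r_0<t$ be its last arrival
time. For each integer $u\ge0$ with $r_u=r_0-(2^u-1)\Delta\ge0$, give
every page of the class a task with interval $(r_u,r_u+\Delta/4]$.

Consider a bundle that arrives at $r_0-m\Delta$, so that its target is
$d=r_0-(m-1)\Delta$. Choose $u$ with $2^u-1\le m\le2^{u+1}-2$. The
bundle has arrived by time $r_u$, and
\[
\frac{t+d}{2}\;\ge\;r_0-\frac{(m-1)\Delta}{2}\;\ge\;r_u+\frac\Delta2 .
\]
If all tasks are performed, the bundle thus finishes by time
$(t+d)/2-\Delta/4\le T$. By (\ref{eq:bundle}) it costs at most
$R^{(t+T)/2-\Delta_1/4}$.

It remains to check that speed $1$ suffices for the tasks. Suppose
that an interval $I$ contains $m_i$ of the distinct task intervals of
class $i$. Since $r_u-r_{u+1}=2^u\Delta_i$, for $m_i\ge1$ we have
\[
|I|\ge(2^{m_i-1}-1)\Delta_i+\Delta_i/4\ge2^{m_i-3}\Delta_i .
\]
The periods are distinct powers of two. So for each $m\ge1$, the
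periods of the classes with $m_i\ge m$ sum to at most $2^{4-m}|I|$.
The number of tasks inside $I$ is therefore
\[
\sum_i\frac{m_i\Delta_i}{16}\le\frac1{16}\sum_{m\ge1}2^{4-m}|I|=|I|,
\]
and Fact~\ref{fact:edf} applies. It follows that
$\opt\le2sT\cdot R^{(t+T)/2-\Delta_1/4}$. The competitive ratio is at
least $R^{\Delta_1/4}/(4sT)\ge R^{\sqrt T/2}/(4sT)$.
\end{proof}

\end{document}
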